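\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bI}{\mathbf I}
\begin{document}

\begin{center}
{\Large\bf The Exact Hierarchy of Weakly Invariant Lagrangians\\[2pt]
and the Optimal Order of an Invariant Representative}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\it Let a Lie algebra act on a manifold $M$, and let $L$ be a smooth Lagrangian of order $k$, for maps of $q$ parameters into $M$, whose Euler--Lagrange expressions are invariant. We prove that, up to a divergence, $L$ is the sum of a strictly invariant Lagrangian and of a term given by differential forms on $M$. The invariant Lagrangian is obtained from the equations of motion by a formula which depends neither on the algebra nor on its action. Its order is at most $2k-1$ if $q=1$ or $k=1$, and at most $2k$ in all other cases. These bounds are optimal for every $q$ and $k$. The decomposition gives the classification of such Lagrangians in mechanics and in field theory, and the images of all the homomorphisms in the hierarchy of Khudaverdian and Sahakyan.}

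\section*{I\quad Introduction}

A symmetry of the equations of motion need not be a symmetry of the Lagrangian. A translation changes the Lagrangian of a charge in a constant magnetic field by a total derivative, and Wess--Zumino terms behave in the same way in field theory. Such Lagrangians produce central extensions of the algebra of conserved charges [2,\,3], and a list of effective actions with a given symmetry is incomplete without them [4].

Let a Lie algebra $\G$ act on a manifold $M$. Following Khudaverdian and Sahakyan [1], we call a Lagrangian {\it weakly invariant} if its Euler--Lagrange expressions are $\G$-invariant. The main theorem of [1] concerns first order Lagrangians of mechanics. It constructs a double filtration $\{\V_{s.\sigma}\}$, which leads from the space $\V_{0.0}$ of all weakly invariant Lagrangians down to the space $\V_{4.1}$ of those that are invariant up to a total derivative. Each step is the kernel of a homomorphism into one of five spaces $K_0,\dots,K_4$ built from the cohomology of $\G$ and of $M$. This bounds $\V_{0.0}/\V_{4.1}$ from above but does not compute it, since the homomorphisms need not be onto. For Lagrangians polynomial in the velocities the problem is reduced in [1] to functions and $1$-forms on $M$. The extension to field theory is left there as a problem.

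Higher derivatives bring a new effect. On the plane with coordinates $(x,v)$ consider the algebra spanned by $\p_x,\ \p_v,\ x\p_v,\ x^2\p_v$ and the second order Lagrangian
\[
L=\ddot x\,w,\qquad w=\dot x\ddot v-\ddot x\dot v. \tag{1.1}
\]
The last generator changes $L$ by $\frac{d}{dt}(\dot x^4/2)$, and the others preserve it. We have
\[
L=\tfrac14\,(3\ddot x\,w-\dot x\,\dot w)+\tfrac14\,\frac d{dt}(\dot x\,w), \tag{1.2}
\]
and the first term is invariant. But this term has order three, and no invariant Lagrangian of order two gives the same equations (see Example 1).

So there are two questions. Which obstructions to invariance actually occur? When there is no obstruction, how many derivatives does an invariant Lagrangian need?

We answer both for smooth Lagrangians of any order $k$ and any number $q$ of parameters. Nothing is assumed about the action: $\G$ may be infinite-dimensional, the orbits may be singular, and there need be no invariant metric or connection on $M$. Every weakly invariant Lagrangian has the form
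\[
L=N(L)+L_\omega+\text{divergence}. \tag{1.3}
\]
Here $L_\omega$ is a first order Lagrangian given by forms on $M$ with invariant differentials, and $N(L)$ is strictly invariant of order at most
\[
m(q,k)=\begin{cases}2k-1&\text{if $q=1$ or $k=1$,}\\ 2k&\text{if $q\ge2$ and $k\ge2$.}\end{cases} \tag{1.4}
\]
For every $q$ and $k$ this order is optimal, even for polynomial Lagrangians and transitive nilpotent algebras. Moreover, if $\Omega_\inv(M)$ is the complex of invariant forms, then
\[
\V_{0.0}/\V_{4.1}\;\cong\;\bigoplus_{p=0}^qH^p\big(\Omega(M)/\Omega_\inv(M)\big)\otimes\wedge^p\R^q. \tag{1.5}
\]

As in [1], Lagrangians do not depend explicitly on the parameters. Smoothness includes smoothness at the jets of constant maps. Some examples in [1] are singular there, and for such Lagrangians we obtain only Proposition 2. Example 3 shows that both (1.3) and the bound (1.4) fail for them.

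The cohomological side of the problem has been studied extensively. D'Hoker and Weinberg [4] treated homogeneous spaces of compact groups. Anderson and Pohjanpelto [5,\,6] showed that, given an invariant connection on the parameter space, the invariant Euler--Lagrange complex has the cohomology of the invariant forms on the jet space (see also [7, Section 5]). The isomorphism (1.5) can be deduced from their theorem by contracting jets to constant ones, so we do not regard it as new in itself. Near jets where the prolonged action is locally free, the obstructions are given by the cohomology of $\G$ [6,\,8]; see also [9], and [10] for groups acting on the parameters. The homotopy operators of this theory lead to bounds on the order which depend on the number of parameters [11]. To our knowledge, the bound (1.4), its optimality, and the operator $N$ for $q\ge2$ are new.

The scheme of the proof is as follows. Vector fields on the parameter space act on Lagrangians, and they commute with every symmetry of $M$. If we apply a quadratic vector field to the divergence of the energy-momentum tensor, we recover the Lagrangian, up to a divergence and up to the action of an element of the enveloping algebra of $\gl(q)$. These elements can be inverted on everything except differential forms. For $q=1$ this comes down to classical identities for the energy, which are collected in [12]. Related ideas are the removal of total derivatives by special conformal generators in effective field theory [13] and the use of Casimir operators to split complexes [14].

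In Section II we describe Lagrangians and their relation to differential forms. In Section III we construct $N$. In Section IV we obtain the classification and compute the hierarchy of [1]. Section V contains the examples, the first of which proves the optimality. Section VI discusses what remains open, and the Appendix collects the facts about $\gl(q)$ that we use.

\section*{II\quad The spaces of Lagrangians and differential forms}

Let $t^1,\dots,t^q$ be the parameters and $u^\mu$ local coordinates on $M$. Let $J^k$ be the manifold of $k$-jets at $t=0$ of maps $\R^q\to M$, with coordinates $u^\mu_I$, where $I$ is a multi-index and $|I|\le k$. In the notation of [1], $\Lambda^q_k=C^\infty(J^k)$ is the space of Lagrangians of order at most $k$, and $\Lambda^q=\bigcup_k\Lambda^q_k$. We take $k\ge1$ and sum over repeated indices.

Denote the total derivatives by $D_a$. The Euler--Lagrange expressions are
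\[
\F_\mu(L)=\sum_I(-D)^I\frac{\p L}{\p u^\mu_I}. \tag{2.1}
\]
A Lagrangian is {\it null} if $\F(L)=0$. It is a {\it divergence} if it equals $D_aJ^a$ with $J^a\in\Lambda^q$. Divergences are null. We write $L\equiv L'$, and call $L$ and $L'$ {\it equivalent}, if $L-L'$ is a divergence.

A vector field $\xi$ on $M$ prolongs to a derivation $\delta_\xi$ of $\Lambda^q$ which commutes with the $D_a$. The Lie derivative of the covector $\F(L)$ along $\xi$ is $\F(\delta_\xi L)$. Thus $L$ is weakly invariant if and only if $\delta_\xi L$ is null for all $\xi\in\G$. It is invariant if $\delta_\xi L=0$ for all $\xi\in\G$. For all $q$ and all orders, we denote by $\V_{0.0}\subset\Lambda^q$ the space of weakly invariant Lagrangians, and by $\V_{4.1}$ the space of Lagrangians equivalent to invariant ones.

\medskip
\centerline{\it Reparametrizations and weights}
\smallskip
A polynomial vector field $X=X^b(t)\p_b$ on the parameter space gives the derivation $\widehat X$ of $\Lambda^q$ defined by
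\[
\widehat Xu^\mu_I=\p^I(X^b\p_bu^\mu)\big|_{t=0}. \tag{2.2}
\]
It commutes with every $\delta_\xi$, because $X$ acts on the source of a map and $\xi$ on its target. If $X(0)=0$, it does not raise the order. From (2.2) we get
\[
\widehat{\p_a}=D_a,\qquad[\widehat X,\widehat Y]=\widehat{[Y,X]},\qquad[\widehat X,D_a]=\widehat{\p_aX}. \tag{2.3}
\]
The operators $E^a_b=\widehat{t^a\p_b}$ give an action of $\gl(q)$, under which the derivatives $u^\mu_I$ transform as symmetric tensors over $V=\R^q$. Since $[E^a_b,D_c]=\delta^a_cD_b$, they take divergences to divergences. We call an operator {\it natural} if it commutes with $\gl(q)$ and with $\delta_\xi$ for every vector field $\xi$ on $M$.

The operator $W=E^a_a$ generates the dilations $(\sigma_sL)(u_I)=L(s^{|I|}u_I)$. We say that $L$ has {\it weight} $j$ if $WL=jL$. Put
\[
\Pi_jL=\frac1{j!}\,\p_s^j\sigma_sL\Big|_{s=0},\qquad\Pi=1-\Pi_0-\dots-\Pi_q.
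\]
The Lagrangian $\Pi_jL$ is a polynomial of weight $j$ in the derivatives. The operators $\sigma_s$ and $\Pi_j$ are natural and do not raise the order. They preserve divergences, because $\sigma_sD_a=sD_a\sigma_s$ and $\Pi_jD_a=D_a\Pi_{j-1}$.

\medskip
\centerline{\it Differential forms}
\smallskip
Consider the space
\[
\E=\bigoplus_{p=0}^q\Omega^p(M)\otimes\wedge^pV.
\]
It is a commutative algebra under $(\alpha\otimes e)(\beta\otimes e')=(\alpha\wedge\beta)\otimes(e\wedge e')$. The differential $d$ and Lie derivatives act on the first factor. An element is exact if all its coefficient forms are exact. We embed $\E$ in $\Lambda^q_1$ by
\[
L_\omega=\frac1{p!}\,\alpha(u_{a_1},\dots,u_{a_p})\qquad\text{for }\omega=\alpha\otimes e_{a_1}\wedge\dots\wedge e_{a_p}, \tag{2.4}
\]
where $u_a=u^\mu_a\p_\mu$. For $q=1$ these Lagrangians are the functions and $1$-forms on $M$.

In the opposite direction, define $\kappa(L)\in\E$ by making in the polynomial $\Pi_0L+\dots+\Pi_qL$ the substitution
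\[
u^\mu_a\mapsto du^\mu\otimes e_a,\qquad u^\mu_I\mapsto0\quad(|I|\ge2).
\]
This is a homomorphism of algebras, it commutes with $\gl(q)$, and $\kappa(L_\omega)=\omega$. By (A1) of the Appendix, the $L_\omega$ of weight $p$ form the whole isotypic component of type $\wedge^pV$ among the Lagrangians of weight $p$. Hence $L_{\kappa(L)}$ is the sum over $p\le q$ of the projections of $\Pi_pL$ onto these components. In particular $\kappa$ does not depend on the coordinates and commutes with Lie derivatives. It also satisfies
\[
\kappa(D_aL)=(d\otimes e_a\wedge)\,\kappa(L). \tag{2.5}
\]
Indeed, both sides obey the Leibniz rule, they agree on functions on $M$, and they vanish on $u^\mu_I$ for $|I|\ge1$.

Finally we recall the standard formulas
\[
d\beta(u_{a_1},\dots,u_{a_p})=\sum_i(-1)^{i-1}D_{a_i}\beta(u_{a_1},\dots,u_{a_{i-1}},u_{a_{i+1}},\dots,u_{a_p}),
\qquad\F_\mu(L_\omega)=L_{\iota_{\p_\mu}d\omega}. \tag{2.6}
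\]
Together with (2.5) they give

\medskip
{\bf Proposition 1.} {\it The maps $\omega\mapsto L_\omega$ and $\kappa$ commute with Lie derivatives and with $\gl(q)$, and $\kappa(L_\omega)=\omega$. If $L$ is a divergence, then $\kappa(L)$ is exact. If $\omega$ is exact, then $L_\omega$ is a divergence. The Lagrangian $L_\omega$ is null if and only if $d\omega=0$.}

\section*{III\quad The reconstruction of a Lagrangian from its equations}

For $L\in\Lambda^q_k$ put $G_b=u^\mu_b\F_\mu(L)$. These functions have order at most $2k$. They vanish if $L$ is null, and the maps $L\mapsto G_b$ commute with every $\delta_\xi$.

For any two functions $f$ and $g$ the Leibniz rule gives
\[
f\,(-D)^Ig=\sum_{J\le I}\binom IJ(-D)^J\big(g\,D^{I-J}f\big).
\]
Take $f=u^\mu_b$ and $g=\p L/\p u^\mu_I$, and sum over $\mu$ and $I$. By (2.2), $\widehat{t^J\p_b}\,u^\mu_I=J!\binom IJD^{I-J}u^\mu_b$. We obtain $G_b=\sum_J\frac1{J!}(-D)^J\,\widehat{t^J\p_b}\,L$, that is,
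\[
G_b=-D_aT^a_b,\qquad
T^a_b=-\delta^a_bL+\sum_{r=1}^k\frac{(-1)^{r-1}}{r!}\,D_{a_2}\cdots D_{a_r}\,\big(t^at^{a_2}\cdots t^{a_r}\p_b\big)^{\widehat{\ }}\,L. \tag{3.1}
\]
This is the energy-momentum tensor. It has order at most $2k-1$, it is globally defined, and
\[
T^a_b\equiv(E^a_b-\delta^a_b)L. \tag{3.2}
\]

Now let $X^{ac}_d=\widehat{t^at^c\p_d}$. By (2.3), $[X^{ac}_d,D_e]=\delta^a_eE^c_d+\delta^c_eE^a_d$. Hence
\[
-X^{ac}_dG_b=D_e\big(X^{ac}_dT^e_b\big)+E^c_dT^a_b+E^a_dT^c_b.
\]
The operators $E^a_b$ preserve divergences, so (3.2) yields the basic identity
\[
-X^{ac}_dG_b\equiv R^{ac}_{db}\,L,\qquad
R^{ac}_{db}=E^c_d(E^a_b-\delta^a_b)+E^a_d(E^c_b-\delta^c_b). \tag{3.3}
\]
Its left side depends only on the equations of motion. On the right side $L$ is acted on by an element of the enveloping algebra $U$ of $\gl(q)$.

The left side of (3.3) has order at most $2k$. For $k=1$ it has order at most one. Indeed, $G_b$ is then affine in the second derivatives, with coefficients of order one. The derivation $X^{ac}_d$ kills these coefficients and turns second derivatives into first ones.

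\medskip
\centerline{\it Two central elements}
\smallskip
We apply (3.3) to the following central elements of $U$:
\[
C=R^{ac}_{ca}=W(W-q-1)+E^a_cE^c_a,\qquad B=W(W-1)\cdots(W-q). \tag{3.4}
\]
For the first one put $\bC(L)=-X^{ac}_cG_a$. This operator is natural, and $\bC(L)\equiv CL$.

For the second one let $W_b=E^b_b$ (no summation), so that $W=W_1+\dots+W_q$. As a polynomial in the commuting variables $W_b$, the element $B$ vanishes on $\{0,1\}^q$. It therefore lies in the ideal generated by the elements $2W_b(W_b-1)=R^{bb}_{bb}$ (no summation). Consequently
\[
B=Z^{db}_{ac}R^{ac}_{db}\qquad\text{with }Z^{db}_{ac}\in U. \tag{3.5}
\]
By (A3) of the Appendix, the coefficients can be chosen so that the operator
\[
\bB(L)=-Z^{db}_{ac}X^{ac}_dG_b\qquad(q\ge2) \tag{3.6}
\]
is natural. Elements of $U$ preserve divergences and do not raise the order. So $\bB(L)\equiv BL$, and the order of $\bB(L)$ is at most $m(q,k)$.

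For $q=1$ we use the energy $T=T^1_1$ instead, and put
\[
\bB(L)=WT\qquad(q=1). \tag{3.7}
\]
This operator is natural, the order of $WT$ is at most $2k-1$, and $WT\equiv W(W-1)L=BL$ by (3.2). If $L$ is null, then $D_1T=0$ by (3.1). Looking at the highest derivative on which $T$ depends, we see that $T$ is locally constant, and so $\bB(L)=0$.

Only differential operators have been used so far, so the Lagrangian may have any domain. We come to

\medskip
{\bf Proposition 2.} {\it The natural linear operators $\bB$ and $\bC$ vanish on null Lagrangians and satisfy $\bB(L)\equiv BL$, $\bC(L)\equiv CL$. If $L$ has order $k$, then $\bB(L)$ has order at most $m(q,k)$, and so has $\bC(L)$ when $q\ge2$. This holds for Lagrangians defined on any open set of jets.

In particular, on any such set, a weakly invariant Lagrangian of order $k$ and of weight $j\notin\{0,1,\dots,q\}$ is equivalent to an invariant Lagrangian of order at most $m(q,k)$.}

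\medskip
For the last statement take $\bB(L)/j(j-1)\cdots(j-q)$ and note that $\delta_\xi\bB(L)=\bB(\delta_\xi L)=0$.

\medskip
\centerline{\it The inversion of $B$ and $C$}
\smallskip
For $F\in\Lambda^q$ the function $s^{-q-1}\sigma_s\Pi F$ is smooth in the jet and in $s\in[0,1]$. So we can define a natural operator, which does not raise the order, by
\[
\bI F=\int_0^1\frac{(1-s)^q}{q!}\,s^{-q-1}\,\sigma_s\Pi F\,ds. \tag{3.8}
\]
It preserves divergences, since
\[
\bI\,D_aJ^a=D_a\int_0^1\frac{(1-s)^q}{q!}\,s^{-q}\,\sigma_s(1-\Pi_0-\dots-\Pi_{q-1})J^a\,ds.
\]
We have $\Pi B=B$ and $\sigma_sBL=s^{q+1}\p_s^{q+1}\sigma_sL$. Taylor's formula with integral remainder, applied to the function $s\mapsto\sigma_sL$, now says that
\[
\bI\,BL=\Pi L. \tag{3.9}
\]

The weights $j\le q$ remain. By (A2), the operator $C$ acts diagonalizably on the Lagrangians of weight $j$, with finitely many eigenvalues, and its kernel is the isotypic component of type $\wedge^jV$. Choose a polynomial $\gamma_j$ with $\gamma_j(c)=1/c$ for each nonzero eigenvalue $c$. Then
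\[
\gamma_j(C)\,C\,\Pi_jL=\Pi_jL-L_{\kappa(\Pi_jL)}. \tag{3.10}
\]
For $j=0$ and $j=1$ both sides vanish. We define
\[
N(L)=\bI\,\bB(L)+\sum_{j=2}^q\gamma_j(C)\,\Pi_j\,\bC(L). \tag{3.11}
\]
The sum is empty for $q=1$. The operators applied here to $\bB(L)$ and $\bC(L)$ are natural, preserve divergences and do not raise the order. Hence Proposition 2, (3.9) and (3.10) give
\[
N(L)\equiv\Pi L+\sum_{j=0}^q\big(\Pi_jL-L_{\kappa(\Pi_jL)}\big)=L-L_{\kappa(L)}.
\]
We have proved

\medskip
{\bf Proposition 3.} {\it The linear operator $N$ is natural, vanishes on null Lagrangians and maps $\Lambda^q_k$ to $\Lambda^q_{m(q,k)}$. For every $L\in\Lambda^q$,}
\[
L\equiv N(L)+L_{\kappa(L)}. \tag{3.12}
\]

\section*{IV\quad The calculation of the hierarchy}

Let $L$ be weakly invariant and let $\xi\in\G$. Since $\delta_\xi L$ is null, $\delta_\xi N(L)=N(\delta_\xi L)=0$. So $N(L)$ is invariant. By (3.12) applied to $\delta_\xi L$, the Lagrangian $L_{\kappa(\delta_\xi L)}$ is null. By Proposition 1 this means that $d\kappa(L)$ is invariant. Conversely, if $N(L)$ and $d\kappa(L)$ are invariant, then (3.12) and Proposition 1 show that $L$ is weakly invariant.

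The cohomology of the quotient complex is
\[
H^p\big(\Omega/\Omega_\inv\big)=\{\alpha\in\Omega^p:\ d\alpha\in\Omega^{p+1}_\inv\}\big/\big(\Omega^p_\inv+d\Omega^{p-1}\big). \tag{4.1}
\]
Thus $\kappa$ maps $\V_{0.0}$ to the right side of (1.5). This map is onto, because $\kappa(L_\omega)=\omega$. It vanishes on $\V_{4.1}$, because $\kappa$ takes invariant Lagrangians to invariant elements and divergences to exact ones. If the class of $\kappa(L)$ is zero, then $\kappa(L)$ is the sum of an invariant element $\omega$ and an exact one. In that case $L\equiv N(L)+L_\omega$, which is invariant and has order at most $m(q,k)$.

We collect these facts in

\medskip
{\bf Theorem 1.} {\it Let an arbitrary Lie algebra $\G$ act on a manifold $M$, let $q,k\ge1$, and let $m(q,k)$ be given by (1.4).

a) A Lagrangian $L\in\Lambda^q_k$ is weakly invariant if and only if $N(L)$ and $d\kappa(L)$ are invariant. It is then equivalent to the sum of the invariant Lagrangian $N(L)$, of order at most $m(q,k)$, and of the first order Lagrangian $L_{\kappa(L)}$.

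b) The map $\kappa$ induces an isomorphism
\[
\V_{0.0}/\V_{4.1}\cong\bigoplus_{p=0}^qH^p\big(\Omega(M)/\Omega_\inv(M)\big)\otimes\wedge^p\R^q.
\]
In particular every class contains a Lagrangian of first order.

c) If $L\in\Lambda^q_k$ is equivalent to an invariant Lagrangian, then it is equivalent to an invariant Lagrangian of order at most $m(q,k)$.}

\medskip
{\bf Remark.} The proof uses only differential operators and the dilations $\sigma_s$ with $0\le s\le1$. So the theorem also holds on any open set of jets which contains the constant jets and is preserved by these dilations, such as the domain $|\dot u|<1$ of a relativistic particle. Since $N$ and $\kappa$ commute with $\gl(q)$, both terms in (3.12) are Lorentz invariant whenever $L$ is.

\medskip
Let $H^p_\inv(M)$ be the cohomology of $\Omega_\inv(M)$, and let $P^p$ be the kernel of the map $H^p_\inv(M)\to H^p(M)$. The long exact sequence of the pair of complexes gives
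\[
0\longrightarrow H^p(M)/\mathrm{Im}\,H^p_\inv(M)\longrightarrow H^p(\Omega/\Omega_\inv)\stackrel d\longrightarrow P^{p+1}\longrightarrow0. \tag{4.2}
\]

\medskip
\centerline{\it The hierarchy in first order mechanics}
\smallskip
Let $q=k=1$ and let $M$ be connected. In this subsection all spaces $\V_{s.\sigma}$ consist of first order Lagrangians. For $L\in\V_{0.0}$ one has $\delta_\xi L=w_\xi+c_\xi$, where $w_\xi$ is a closed $1$-form and $c_\xi$ is a constant. The spaces of [1] are defined by the following conditions.

\smallskip
$\V_{1.0}$: $w_\xi=d\alpha_\xi$ for some functions $\alpha_\xi$.

$\V_{2.0}$: the $\alpha_\xi$ can be chosen so that $\xi\alpha_\eta-\eta\alpha_\xi-\alpha_{[\xi,\eta]}=0$.

$\V_{3.0}$: $w_\xi=\mathcal L_\xi\beta$ for some closed $1$-form $\beta$.

$\V_{4.0}$: this $\beta$ can be chosen exact.

\smallskip\noindent
The subspace $\V_{s.1}\subset\V_{s.0}$ is given by $c=0$. The homomorphism $\Psi:L\mapsto c$ takes values in $K_0=H^1(\G)$. The homomorphisms $\bar\phi_s:\V_{s-1.0}\to K_s$ and their restrictions $\phi_s$ to $\V_{s-1.1}$ have the kernels $\V_{s.0}$ and $\V_{s.1}$. The last target is $K_4=H^1(M)/\mathrm{Im}\,H^1_\inv(M)$.

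In this case (3.12) is just Taylor's formula in the velocities, and the argument is close to the one given for polynomials in [1]. We have $L=N(L)+\varphi+A$, where $\varphi$ is a function and $A$ is a $1$-form, and $d\varphi$ and $F=dA$ are invariant. Thus $c_\xi=\xi\varphi$ and $w_\xi=\iota_\xi F+d\iota_\xi A$.

Filter the space $P_0=P^2$ as follows. Let $P_1$ consist of the classes of those $F$ which have a momentum map, $d\mu_\xi=-\iota_\xi F$. Let $P_2$ consist of the classes for which $\mu$ can be chosen equivariant, $\xi\mu_\eta=\mu_{[\xi,\eta]}$. Put $P_3=0$. These conditions depend only on the class of $F$, since for invariant $A$ the functions $\iota_\xi A$ form an equivariant momentum map of $dA$.

The forms $w_\xi$ are exact if and only if $F$ has a momentum map, and their primitives are then $\alpha_\xi=\iota_\xi A-\mu_\xi$. A direct calculation gives
\[
\xi\alpha_\eta-\eta\alpha_\xi-\alpha_{[\xi,\eta]}=\mu_{[\xi,\eta]}-\xi\mu_\eta .
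\]
Further, $w_\xi=\mathcal L_\xi\beta$ for all $\xi$ means that $A-\beta$ is invariant. So for $s\le3$ we have $L\in\V_{s.0}$ if and only if $[F]\in P_s$. Also $L\in\V_{4.0}$ if and only if $A$ is invariant up to an exact form. Since $\varphi$ and $A$ can be chosen independently, (4.2) gives

\medskip
{\bf Corollary 1.} {\it For smooth Lagrangians on $TM$ the images of the homomorphisms of [1] are}
\[
\mathrm{Im}\,\Psi|_{\V_{s.0}}\cong P^1\quad(0\le s\le4),\qquad
\mathrm{Im}\,\phi_s=\mathrm{Im}\,\bar\phi_s\cong P_{s-1}/P_s\quad(s=1,2,3),
\]
\[
\mathrm{Im}\,\phi_4=\mathrm{Im}\,\bar\phi_4=K_4.
\]

\medskip
\centerline{\it Locally defined Lagrangians}
\smallskip
Return to arbitrary $q$ and $k$. Wess--Zumino terms often exist only locally on $M$. Suppose that Lagrangians $L_i$ of order $k$ are given over the sets of an open cover of $M$, and that their Euler--Lagrange expressions agree on the overlaps and are invariant. The differences $L_i-L_j$ are null, and $N$ and $\kappa$ are local on $M$. So the $N(L_i)$ glue to an invariant Lagrangian on all of $M$, and the $d\kappa(L_i)$ glue to a family $\Theta$ of closed invariant forms. Every such family occurs, by the Poincar\'e lemma. If $\Theta=d\omega$ with $\omega$ invariant, the equations come from the invariant Lagrangian $N(L_i)+L_\omega$. Conversely, if they come from an invariant Lagrangian $L'$, then $\Theta=d\kappa(L')$. We obtain

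\medskip
{\bf Corollary 2.} {\it Invariant equations which have Lagrangians of order $k$ locally on $M$ are classified, modulo the equations of global invariant Lagrangians, by $\bigoplus_{p=0}^qH^{p+1}_\inv(M)\otimes\wedge^p\R^q$. If the class is zero, there is a global invariant Lagrangian of order at most $m(q,k)$.}

\medskip
For a homogeneous space of a compact connected group, the summand $p=q$ gives the Wess--Zumino terms of [4].

\section*{V\quad Examples}

\centerline{Example 1. The order $m(q,k)$ is optimal}
\smallskip
Fix $q,k\ge1$ and put $r=m(q,k)-k$. Thus $r=k$ if $q,k\ge2$, and $r=k-1$ otherwise. Let $M$ be the affine space with coordinates $x^1,\dots,x^q$ and $v^I$, where $I$ runs over the multi-indices of length $r$.

Put $\Delta=\det(D_bx^a)$. Where $\Delta\ne0$, the $x^a$ can serve as new parameters. Let $(\tau^b_a)$ be the inverse of the matrix $(D_bx^a)$, and let $\nabla_a=\tau^b_aD_b$. These derivations commute and preserve weights, and $\nabla_ax^b=\delta^b_a$. The functions
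\[
\tau^b_{a_1\dots a_j}=\nabla_{a_1}\cdots\nabla_{a_{j-1}}\tau^b_{a_j}
\]
are symmetric in the lower indices, have order $j$, and depend only on derivatives of $x$. Write $F\sim F'$ if $\Delta\,(F-F')$ is null. Since $D_b(\Delta\tau^b_a)=0$, we have $\nabla_aF\sim0$ for every $F$.

Take a large integer $n$ and regard $\rho=\Delta^n$ as a function of the $\tau^b_a$. The first step is to find a function $\Phi$ such that
\[
\Phi=\sum_{|I|=r}x^I\Phi_I,\qquad\Phi\sim c\rho,\qquad c\ne0, \tag{5.1}
\]
where the $\Phi_I$ depend only on the derivatives of $x$ of orders $1,\dots,k$.

Put $Y_j=x^{a_1}\cdots x^{a_j}\nabla_{a_1}\cdots\nabla_{a_j}\rho$, with $Y_0=\rho$. Then $\nabla_a(x^aY_{j-1})=(q+j-1)Y_{j-1}+Y_j$. By induction,
\[
Y_j\sim(-1)^jq(q+1)\cdots(q+j-1)\,\rho .
\]
The function $Y_j$ has order at most $j+1$. So for $r=k-1$ we can take $\Phi=Y_{k-1}$.

Now let $q,k\ge2$ and $r=k$. With $\rho^a_b=\p\rho/\p\tau^b_a$, the part of $Y_k$ of order $k+1$ is
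\[
Y^{\rm top}=\rho^a_b\,x^{a_1}\cdots x^{a_k}\tau^b_{aa_1\dots a_k}.
\]
To remove it, put
\[
S^b_e=x^{a_1}\cdots x^{a_{k-1}}\tau^b_{ea_1\dots a_{k-1}},\qquad
J^a=\rho^a_b\,x^eS^b_e-\gamma\,x^a\rho^e_bS^b_e,\qquad\gamma=\frac k{q+k-1}.
\]
There are three kinds of terms in $\nabla_aJ^a$.
\begin{itemize}
\item The derivative falls on a factor $x$. These terms add up to $\big(k-\gamma(q+k-1)\big)\rho^e_bS^b_e=0$.
\item It falls on a factor $\rho^e_b$. These terms have degree $k$ in $x$ and order at most $\max(2,k)=k$.
\item It falls on the factor $\tau$ with $k$ lower indices. These terms add up to $(1-\gamma)Y^{\rm top}$.
\end{itemize}
Since $q\ge2$, we have $\gamma\neq1$. Hence $\Phi=Y_k-(1-\gamma)^{-1}\nabla_aJ^a$ satisfies (5.1).

In both cases each $\Phi_I$ has weight $nq$ and equals $\Delta^{n-n_0}$ times a polynomial in the derivatives, with $n_0$ independent of $n$. So for large $n$
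\[
L=\Delta\sum_{|I|=r}\big(\nabla_1^kv^I\big)\,\Phi_I \tag{5.2}
\]
is a polynomial Lagrangian of order at most $k$ and of weight $(n+1)q$.

We now define the algebra. Choose homogeneous polynomials $h^I(x)$ of degree $k+r$ with $(\p/\p x^1)^kh^I=x^I$, and put
\[
\eta_J=\sum_I(\p_x^Jh^I)\,\frac\p{\p v^I},\qquad\eta=\eta_0 .
\]
Let $\G$ be spanned by all translations of $M$ and by the $\eta_J$ with $|J|\ge1$. This is a finite-dimensional nilpotent Lie algebra acting transitively. By (5.1) and (5.2),
\[
\delta_\eta L=\Delta\Phi=c\,\Delta^{n+1}+L_0,\qquad
\delta_{\eta_J}L=\p_x^J(\Delta\Phi)=\p_x^JL_0\quad(|J|\ge1), \tag{5.3}
\]
where $L_0$ is a polynomial which is null for $\Delta\ne0$, and hence everywhere. Translations preserve $L$ and take null Lagrangians to null ones. So $L$ is weakly $\G$-invariant. Its weight exceeds $q$, so $\kappa(L)=0$, and by Theorem 1 it is equivalent to an invariant Lagrangian of order at most $k+r$.

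On the other hand, $\delta_\eta L$ is not null: the Euler--Lagrange expression of $\Delta^{n+1}$ with respect to $x^a$ is $-(n+1)\Delta\nabla_a\Delta^n\ne0$.

We claim that every $\G$-invariant Lagrangian $L'$ of order less than $k+r$ is also invariant under $\eta$. Fix a point $x_0\in\R^q$. By Taylor's formula, the vector field $\sum_Ih^I(x-x_0)\,\p/\p v^I$ differs from $\eta$ by an element of $\G$. Its coefficients vanish to order $k+r$ on the set $x=x_0$. So its prolongation to $J^{k+r-1}$ vanishes at all jets over this set, and $\delta_\eta L'=0$ at these jets. Since $x_0$ is arbitrary, the claim follows.

Hence $L-L'$ cannot be null for such an $L'$. Adding a term $L_\omega$ does not help: if $L\equiv L'+L_\omega$, we apply $\Pi_{(n+1)q}$ and get $L\equiv\Pi_{(n+1)q}L'$, where the right side is again invariant of order less than $k+r$. We arrive at

\medskip
{\bf Theorem 2.} {\it For every $q,k\ge1$ there are a finite-dimensional nilpotent Lie algebra, acting transitively on an affine space, and a polynomial Lagrangian $L\in\Lambda^q_k$ with the following properties. It is equivalent to an invariant Lagrangian of order $m(q,k)$. It is not equivalent to any sum $L'+L_\omega$ with $L'$ invariant of order less than $m(q,k)$. Thus the bound in parts a) and c) of Theorem 1 is optimal.}

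\medskip
The Lagrangian (1.1) is the case $q=1$, $k=2$, $n=4$, up to a constant factor.

\medskip
\centerline{Example 2. The algebras considered in [1]}
\smallskip
For the translations of $\R^n$ the invariant forms are the constant ones. By (4.2), for any number of parameters,
\[
\V_{0.0}/\V_{4.1}\cong\bigoplus_{p=0}^q\wedge^{p+1}(\R^n)^*\otimes\wedge^p\R^q .
\]
For $q=1$ these classes are the constant electric and magnetic fields. Higher derivatives add nothing to them.

For the algebra spanned by $\p_z$, $z\p_\varphi$, $\p_\varphi$ on the cylinder, the invariant forms are spanned by $1$, $dz$ and $dz\wedge d\varphi$. So for $q=1$ the quotient has the basis $z$, $\dot\varphi$, $z\dot\varphi$. In [1] this was found for first order polynomial Lagrangians, and we now have it for all smooth Lagrangians of all orders. The two singular Lagrangians $\dot\varphi/\dot z$ and $\dot\varphi^2/\dot z$ found there have weights $0$ and $1$. These are exactly the weights which Proposition 2 allows for a nontrivial class.

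For the Galilean algebra on $\R^4$, with time $x^0$, the invariant forms are spanned by $1$, $dx^0$ and the volume form. For $q=1$ the quotient is therefore spanned by the single Lagrangian $x^0$. No smooth Lagrangian on $\R^4$, of any order, carries the Bargmann cocycle.

\medskip
\centerline{Example 3. Smoothness at constant jets is necessary}
\smallskip
The Lagrangian $\sum_i(\dot x^i)^2/2\dot x^0$ of a free particle is defined for $\dot x^0>0$. It is weakly Galilean invariant and carries the Bargmann cocycle [1, Example 4]. If it had the form (1.3), the $1$-form in $L_\omega$ would have an invariant differential. By Example 2 this form would be exact, and the cocycle would be trivial. So (1.3) fails on this domain.

Part c) of Theorem 1 fails as well, and it cannot be repaired by any bound depending only on $q$ and $k$. Let $\mathfrak{su}(n+1)$ act by projective transformations on $\mathbb C^n$. In terms of $Z=(1,z)$, the action is $\delta_\xi Z=\xi Z-\lambda_\xi Z$, where $\lambda_\xi$ is the first component of $\xi Z$. Consider the first order Lagrangian and the Wronskian
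\[
L=\frac{\mathrm{Im}\,(\bar Z\cdot\dot Z)}{|Z|^2},\qquad w=\det\big(Z,\dot Z,\dots,Z^{(n)}\big).
\]
Then $\delta_\xi L=-\frac d{dt}\mathrm{Im}\,\lambda_\xi$ and $\delta_\xi w=-(n+1)\lambda_\xi w$. Work on a connected open set of jets on which $w\ne0$ and $\arg w$ is single-valued. The function $f_0=\arg w/(n+1)$ satisfies $\delta_\xi f_0=-\mathrm{Im}\,\lambda_\xi$. So $L-\dot f_0$ is invariant, and it has order $n+1$.

Suppose that $L-\dot f$ is invariant and has order at most $n$. Then $f$ has order at most $n-1$, and the functions $\delta_\xi(f-f_0)$ are constants. These constants vanish on commutators, and hence for all $\xi$. So $\delta_\xi f=-\mathrm{Im}\,\lambda_\xi$.

At a given jet, let $\xi$ be multiplication by $i$ on the hyperplane spanned by $Z,\dots,Z^{(n-1)}$, and by $-ni$ on its orthogonal complement. Along a curve with this jet we have $\lambda_\xi=i+O(t^n)$ and $\delta_\xi Z=O(t^n)$. So at this jet $\delta_\xi f=0$, while $-\mathrm{Im}\,\lambda_\xi=-1$. This contradiction shows that the least order of an invariant representative is $n+1$, although $q=k=1$.

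\section*{VI\quad Discussions}

Theorems 1 and 2 settle both questions of the Introduction for smooth Lagrangians and symmetries of the configuration space. They also show a difference between mechanics and field theory. In mechanics the equations determine the energy up to a constant, and this saves one derivative. In field theory they determine only the divergence of the energy-momentum tensor. The loss of a derivative is real when $k\ge2$, and in Example 1 it comes from the coefficient $1-\gamma=(q-1)/(q+k-1)$.

For Lagrangians singular at constant jets we do not have a classification at a fixed order. Proposition 2 shows that, among homogeneous Lagrangians, only the weights $0,\dots,q$ can give new classes or need a higher order. Example 3 shows that both things happen.

The algebra in Example 1 contains nonzero vector fields vanishing to second order whenever $k\ge2$, so it preserves no connection. It would be interesting to know whether order $k$ always suffices when $M$ has an invariant connection. Higher symmetries are not covered by our argument, since they do not commute with reparametrizations.

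\section*{Appendix. Three facts about $\gl(q)$}

We use the standard theory of polynomial representations [15]. A polynomial representation of $\gl(q)$ of degree $j$ is a direct sum of irreducible modules $V_\lambda$, indexed by the partitions $\lambda$ of $j$ with at most $q$ parts. The partition $(1,\dots,1)$ gives $\wedge^jV$. The Lagrangians of weight $j$ in $\Lambda^q$ are the sections of a vector bundle of finite rank over $M$, whose fibres are such representations.

\medskip
{\bf (A1)} In a chart, the fibre is a sum of quotients of the modules $S^{i_1}V\otimes\dots\otimes S^{i_l}V$ with $i_1+\dots+i_l=j$. By Pieri's rule such a module contains $\wedge^jV$ only if all the $i_s$ equal $1$. The monomials in first derivatives span $S^j(T^*_uM\otimes V)$. By the Cauchy formula, the isotypic component of type $\wedge^jV$ in this space is $\wedge^jT^*_uM\otimes\wedge^jV$. So this component consists exactly of the Lagrangians (2.4).

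\medskip
{\bf (A2)} The Casimir element $E^a_cE^c_a$ acts on $V_\lambda$ by $\sum_a\lambda_a(\lambda_a+q+1-2a)$. So the element $C$ of (3.4) acts by
\[
j^2+\sum_a\lambda_a^2-2\sum_aa\lambda_a=2\sum_a\lambda_a\,(\lambda_1+\dots+\lambda_a-a).
\]
Every term on the right is nonnegative, and the first term is positive if $\lambda_1\ge2$. All terms vanish if $\lambda_1\le1$. Thus $C$ vanishes on $V_\lambda$ if and only if $V_\lambda=\wedge^jV$.

\medskip
{\bf (A3)} Let $\mathcal T$ be the space of tensors with the index structure of $R^{ac}_{db}$. By (2.3) and (3.1), the elements $R^{ac}_{db}$ and the operators $L\mapsto-X^{ac}_dG_b$ both transform as such tensors under commutators with $\gl(q)$. So we have two equivariant maps,
\[
U\otimes\mathcal T\to U,\quad Z\mapsto Z^{db}_{ac}R^{ac}_{db},
\qquad\quad U\otimes\mathcal T\to\mathrm{End}\,\Lambda^q,\quad Z\mapsto\big(L\mapsto-Z^{db}_{ac}X^{ac}_dG_b\big).
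\]
Under the adjoint action, $U\otimes\mathcal T$ is a union of finite-dimensional modules on which the centre of $\gl(q)$ acts by zero. By Weyl's theorem it is completely reducible. The invariant element $B$ lies in the image of the first map by (3.5), so it has an invariant preimage $Z$. The image of this $Z$ under the second map commutes with $\gl(q)$. It also commutes with every $\delta_\xi$, since each of its factors does. This is the operator (3.6).

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item O.\,M. Khudaverdian, D.\,A. Sahakyan, ``Double complexes and cohomological hierarchy in a space of weakly invariant Lagrangians of mechanics'', arXiv:physics/9712052.
\item J.-M. L\'evy-Leblond, ``Group-theoretical foundations of classical mechanics: the Lagrangian gauge problem'', Commun. Math. Phys. {\bf 12}, 64--79 (1969).
\item G. Marmo, G. Morandi, A. Simoni, E.\,C.\,G. Sudarshan, ``Quasi-invariance and central extensions'', Phys. Rev. D {\bf 37}, 2196 (1988).
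\item E. D'Hoker, S. Weinberg, ``General effective actions'', Phys. Rev. D {\bf 50}, R6050 (1994), arXiv:hep-ph/9409402.
\item I.\,M. Anderson, ``The Variational Bicomplex'', Utah State University (1989).
\item I.\,M. Anderson, J. Pohjanpelto, ``On the cohomology of invariant variational bicomplexes'', Acta Appl. Math. {\bf 41}, 3--19 (1995).
\item R. Ferreiro P\'erez, ``Local anomalies, local equivariant cohomology and the variational bicomplex'', arXiv:math-ph/0607005.
\item R. Thompson, F. Valiquette, ``On the cohomology of the invariant Euler--Lagrange complex'', Acta Appl. Math. {\bf 116}, 199--226 (2011).
\item P.\,J. Olver, ``Divergence invariant variational problems'', preprint, University of Minnesota.
\item A. Spiro, ``Cohomology groups for Lagrange complexes that are invariant under a pseudogroup of local transformations'', arXiv:math-ph/0407062.
\item D. Saunders, ``Lepage equivalents and the variational bicomplex'', SIGMA {\bf 20}, 013 (2024), arXiv:2309.01594.
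\item S.-Q. Liu, Y. Zhang, ``Jacobi structures of evolutionary partial differential equations'', arXiv:0910.2085, Section 2.1.
\item B. Henning, X. Lu, T. Melia, H. Murayama, ``2, 84, 30, 993, 560, 15456, 11962, 261485, \dots: Higher dimension operators in the SM EFT'', arXiv:1512.03433.
\item A. \v Cap, V. Sou\v cek, ``Curved Casimir operators and the BGG machinery'', SIGMA {\bf 3}, 111 (2007).
\item W. Fulton, J. Harris, ``Representation Theory: A First Course'', Springer (1991).
\end{enumerate}

\end{document}
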